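\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wq}{\widehat{q}}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\sci}{sc}

\title[A characterisation of spectrally rigid sets]{A characterisation of spectrally rigid sets and a sharp threshold for their sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

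\begin{abstract}
A set $E$ of conjugacy classes in a hyperbolic group is spectrally rigid if the marked length spectrum of every hyperbolic metric on the group is determined by its values on $E$. We characterise these sets: $E$ is rigid exactly when every closed curve can be assembled from curves in $E$ with a negligible number of cuts. We then show that a random set with $\exp(L^\alpha)$ elements at each scale $L$ is almost surely rigid if $\alpha>1/3$ and almost surely not rigid if $\alpha<1/3$. Finally, every closed negatively curved manifold has arbitrarily sparse rigid sets from which no geodesic can be removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold with fundamental group $\G$ and let $\g$ be a negatively curved Riemannian metric on $M$. The marked length spectrum $\ell_\g$ records the length of the closed geodesic in each conjugacy class of $\G$. The Burns--Katok conjecture \cite{BK} asserts that $\ell_\g$ determines $\g$ up to isometry. It was proved for surfaces by Otal \cite{Ota} and Croke \cite{Cro}, when one metric is locally symmetric by Hamenst\"adt \cite{Ham}, and for nearby metrics by Guillarmou and Lefeuvre \cite{GL}. A parallel line of work asks how much of $\ell_\g$ one needs to know in order to know all of it.

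This question makes sense for any non-elementary hyperbolic group $\G$. Write $o$ for the identity, $\conj(\G)$ for the set of conjugacy classes, and $\Dc_\G$ for the set of left invariant hyperbolic metrics on $\G$ that are quasi-isometric to a word metric. The marked length spectrum of $d\in\Dc_\G$ is $\ell_d[x]=\lim_n d(o,x^n)/n$. We call $E\subset\conj(\G)$ \emph{spectrally rigid for $\Dc_\G$} if any two of these functions that agree on $E$ are equal. Such a set is also rigid for every smaller class, for instance for negatively curved metrics on $M$ or for Outer Space. For one or other of these classes, rigidity is known for:
\begin{enumerate}
\item algebraically large sets, such as homology classes and co-amenable subgroups (see \cite{CR1} and the references in \cite{Can1});
\item sets with a large counting function \cite{CR1}, \cite{Can2}; and,
\item sets that follow a typical geodesic ray. This was found by Kapovich \cite{Kap} for Outer Space. Cantrell \cite{Can1} extended it to $\Dc_\G$ and showed that the sets can be made arbitrarily sparse (see also the work of Hao discussed in \cite{Can2}).
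\end{enumerate}
These are sufficient conditions of quite different kinds. For flat metrics on surfaces, Duchin, Leininger and Rafi \cite{DLR} characterised the rigid sets of \emph{simple} closed curves. We know of no earlier necessary and sufficient condition for $\Dc_\G$. In this work we give one, and we determine how sparse a typical rigid set can be.

Fix a finite symmetric generating set $S$, with word length $|\cdot|$. We think of group elements as geodesic segments and call a finite multiset of them a \emph{pile}. A \emph{move} is one of the following operations on a pile, or its inverse:
\begin{enumerate}
\item[(M1)] cut $yz$ into $y$ and $z$, provided that $|yz|=|y|+|z|$;
\item[(M2)] replace $x$ by $x^{-1}$;
\item[(M3)] replace $x$ by $xs$, where $s\in S$;
\item[(M4)] delete a copy of $o$.
\end{enumerate}
Let $\mv(P,P')$ be the least number of moves that turn $P$ into $P'$. A \emph{multicurve} $A$ is a finite multiset of conjugacy classes. Choose representatives and write $A^n$ for the pile of their $n$th powers. We will see that the \emph{scissors distance}
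\[
\sci(A,B)=\lim_{n\to\infty}\frac1n\mv(A^n,B^n)
\]
exists and does not depend on the representatives. Unions of multisets are written additively.

\begin{theorem}\label{thm.main}
Let $\G$ be a non-elementary hyperbolic group and let $E\subset\conj(\G)$. The following are equivalent.
\begin{enumerate}
\item $E$ is spectrally rigid for $\Dc_\G$.
\item For every $[x]\in\conj(\G)$ and $\epsilon>0$ there are an integer $m\ge1$ and multicurves $A,B$ made of elements of $E$ such that
\[
\sci(A+m[x],B)\le\epsilon m.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The sets in \cite{Can1} are rigid because they contain pairs of curves that differ, up to boundedly many cuts, by a power of any given class. Theorem \ref{thm.main} says that cutting and pasting is the only possible reason for rigidity.
\end{remark}

The elements of Cantrell's sparse sets are strongly correlated, since they all lie along one ray. It is natural to ask how many curves are needed if they are chosen independently. Let $Z_L$ be the simple random walk on $(\G,S)$ at time $L$. Fix $0<\alpha<1$. For each $L\ge1$ take $\lceil\exp(L^\alpha)\rceil$ samples of $Z_L$, all samples being independent, and let $E_\alpha$ be the set of their conjugacy classes. The threshold turns out to be stretched exponential, with an exponent that does not depend on the group.

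\begin{theorem}\label{thm.random}
Let $\G$ be a non-elementary hyperbolic group.
\begin{enumerate}
\item If $\alpha>1/3$ then $E_\alpha$ is almost surely spectrally rigid for $\Dc_\G$. In fact, almost surely, whenever $d,d_\ast\in\Dc_\G$ and $\ell_d\ne\ell_{d_\ast}$ there is $c>0$ such that, for all large $L$, some sample $g$ of $Z_L$ satisfies
\[
|\ell_d[g]-\ell_{d_\ast}[g]|\ge cL^{(1+\alpha)/2}.
\]
\item If $\alpha<1/3$ then $E_\alpha$ is almost surely not spectrally rigid for $\Dc_\G$.
\end{enumerate}
\end{theorem}

Our last result returns to manifolds. It shows that a rigid set can be sparse in the strongest sense: it can have no redundant element.

\begin{theorem}\label{thm.minimal}
Let $(M,\g)$ be a closed negatively curved manifold with fundamental group $\G$, and let $f:\R_{>0}\to\R_{>0}$ tend to infinity. There is a set $E\subset\conj(\G)$ such that:
\begin{enumerate}
\item $E$ is spectrally rigid for $\Dc_\G$, and hence for negatively curved metrics;
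\item $\#\{\gamma\in E:\ell_\g(\gamma)<T\}\le f(T)$ for all $T>0$; and,
\item for each $\gamma\in E$ there is a smooth negatively curved metric $\g_\gamma$ with $\ell_{\g_\gamma}=\ell_\g$ on $E\setminus\{\gamma\}$ and $\ell_{\g_\gamma}(\gamma)=\ell_\g(\gamma)+1$.
\end{enumerate}
In particular, no proper subset of $E$ is spectrally rigid for negatively curved metrics.
\end{theorem}

We should say what is not proved here. These results concern the passage from $E$ to the whole marked length spectrum, and they do not settle the Burns--Katok conjecture. The metrics that witness non-rigidity in Theorems \ref{thm.main} and \ref{thm.random} belong to $\Dc_\G$ and need not be Riemannian. We also leave open the case $\alpha=1/3$.

\subsection{Ideas behind the proofs}
Differences of marked length spectra are precisely the homogenisations of functions on $\G$ that change by a bounded amount under each move. We show that these functions are dual to the scissors distance. The model for this is Bavard's duality \cite{Bav} between quasimorphisms and stable commutator length. Theorem \ref{thm.main} follows from the duality.

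The exponent $1/3$ comes from a competition between two scales. Consider $N$ random curves of length $L$. A non-zero difference of length spectra has fluctuations of size $\sqrt{L\log N}$ on some of them. On the other hand, a segment of length about $\log N$ occurs in only one curve. By adjusting the lengths of such segments we can change the length of each curve by about $L/\log N$, independently of the others, and we cannot do much better. The two scales are equal when $\log N=L^{1/3}$. To make the adjustments we add shortcuts to the Cayley graph, as in the counting quasimorphisms of Epstein and Fujiwara \cite{EF}.

\subsection{Organisation of the paper}
Section \ref{sec.prelim} contains estimates for moves and for random walks. Theorem \ref{thm.main} is proved in Section \ref{sec.main}, Theorem \ref{thm.random} in Section \ref{sec.random} and Theorem \ref{thm.minimal} in Section \ref{sec.minimal}. The final section treats non-proper actions.

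\section{Preliminaries}\label{sec.prelim}

Constants $C,c>0$ may change from line to line. Unless we indicate otherwise they depend only on $\G$ and $S$.

\subsection{Hyperbolic groups and moves}
We refer to \cite[III.H, III.$\Gamma$]{BH} for the basic theory, including the Morse Lemma. We write $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$ and fix $\delta$ such that
\[
(x|z)\ge\min\{(x|y),(y|z)\}-\delta\quad\text{for all }x,y,z\in\G.
\]
The length spectrum of the word metric is denoted by $\ell_S$.

\begin{lemma}\label{lem.chain}
Suppose that $(y_i^{-1}|y_{i+1})\le r$ and $|y_i|>2r+2\delta$ for all $i\ge1$. Then $z_i=y_1\cdots y_i$ satisfies $(z_i^{-1}|y_{i+1})\le r+\delta$ for all $i\ge 1$.
\end{lemma}

\begin{proof}
By induction $(z_i^{-1}|y_i^{-1})=|y_i|-(z_{i-1}^{-1}|y_i)>r+\delta$. The claim now follows from $r\ge\min\{(y_i^{-1}|z_i^{-1}),(z_i^{-1}|y_{i+1})\}-\delta$.
\end{proof}

\begin{lemma}\label{lem.moves}
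For $a,b,x,y\in\G$ and $n,k\ge1$ we have:
\begin{enumerate}
\item $\mv(\{x\},\{axb\})\le|a|+|b|+2$;
\item $\mv(\{xy\},\{x,y\})\le C(1+(x^{-1}|y))$;
\item $\mv(\{x^n\},n\{x\})\le Cn(1+(x^{-1}|x))$;
\item $\mv(\{x^n\},\lfloor n/k\rfloor\{x^k\})\le C_x(n/k+k)$, where $C_x$ depends on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use (M2) twice and (M3) once for each letter of $a$ and $b$. For (2), a geodesic from $o$ to $xy$ contains a vertex $xu$ with $|u|\le(x^{-1}|y)+C$. Cut there and apply (1) to $xu$ and $u^{-1}y$.

For (3), put $r=(x^{-1}|x)$. Then $(x^{-i}|x)\le2r+2\delta$ for all $i\ge1$: this is trivial if $|x|\le2r+2\delta$, and otherwise it follows from Lemma \ref{lem.chain}. Now apply (2) repeatedly. Finally, cyclic subgroups are finite or quasi-isometrically embedded, so $\sup_k(x^{-k}|x^k)<\infty$. Hence (4) follows from (1), (M4), and (3) applied to $x^k$.
\end{proof}

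\subsection{Almost additive functions and metrics}
We extend a function $q:\G\to\R$ additively to piles. Its \emph{defect} $D(q)$ is the supremum of $|q(P)-q(P')|$ over piles that differ by one move. Let $\Qc$ be the space of functions of finite defect. Since $|q(x)|\le D(q)(|x|+1)$, the defect is a complete norm on $\Qc$. By Lemma \ref{lem.moves} the limit
\[
\wq[x]=\lim_{n\to\infty}q(x^n)/n
\]
exists and depends only on the conjugacy class of $x$. The same lemma gives
\begin{align}
|q(xy)-q(x)-q(y)|&\le CD(q)(1+(x^{-1}|y)),\label{eq.add}\\
|\wq[x]-q(x)|&\le CD(q)(1+(x^{-1}|x)),\label{eq.close}\\
|k\,\wq[x]-q(x^k)|&\le C_xD(q)\quad\text{for all }k\ge1.\label{eq.power}
\end{align}

The next result is close to the constructions of new metrics from old ones in \cite{CR2}. We include a proof.

\begin{proposition}\label{prop.metrics}
If $d\in\Dc_\G$ then $d(o,\cdot)\in\Qc$. Conversely, for every $q\in\Qc$ there are $d\in\Dc_\G$ and $\lambda>0$ with $\ell_d=\lambda\ell_S+\wq$.
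\end{proposition}

\begin{proof}
The Gromov product of $d\in\Dc_\G$ satisfies $(x|y)_d\le C_d(1+(x|y))$; see \cite[Section 2.1]{Can1}. This bounds the change of $d(o,\cdot)$ under (M1), and the other moves are clear.

For the converse we may replace $q(x)$ by $\frac12(q(x)+q(x^{-1}))$, which changes $q$ by a bounded amount. Put $\phi=\lambda|\cdot|+q$ and $d(x,y)=\phi(x^{-1}y)+\lambda$ for $x\ne y$. If $\lambda$ is large then \eqref{eq.add} gives $\phi(xy)\le\phi(x)+\phi(y)+\lambda$. So $d$ is a left invariant metric that is quasi-isometric to the word metric, and $\ell_d=\lambda\ell_S+\wq$.

It remains to check hyperbolicity. Fix a geodesic from $o$ to $x$ and let $p_y$ be its vertex at distance $\lfloor(x|y)\rfloor$ from $o$. This vertex is within bounded distance of all three sides of the triangle $o,x,y$, so \eqref{eq.add} gives $(x|y)_d=\phi(p_y)+O(1)$. Also $\phi$ increases along geodesics from $o$, up to a bounded error. Given $x,y,z$, we may assume by symmetry that $(x|y)\le(y|z)$. Then $|p_z|\ge|p_y|-\delta-1$, and so $(x|z)_d\ge(x|y)_d-O(1)$.
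\end{proof}

\begin{corollary}\label{cor.linear}
A set $E$ is spectrally rigid for $\Dc_\G$ if and only if every $q\in\Qc$ with $\wq=0$ on $E$ has $\wq=0$ everywhere.
\end{corollary}

\subsection{Random walks}
We use two standard facts about the simple random walk. There are $\rho<1$ and $C,c>0$ such that, for all $x\in\G$, $n\ge0$ and $R\ge0$,
\begin{align}
\PP(Z_n=x)&\le\rho^n,\label{eq.kesten}\\
\PP((x|Z_n)\ge R)&\le Ce^{-cR}.\label{eq.shadow}
\end{align}
The first is Kesten's theorem \cite{Kes}. The second is the exponential decay of shadows \cite[Lemma 2.10]{Mah}. Note that $Z_n^{-1}$ has the same law as $Z_n$, and that a ball of radius $r$ has at most $|S|^{r+1}$ elements.

\begin{lemma}\label{lem.closing}
For $R\le cn$ we have $\PP((Z_n^{-1}|Z_n)\ge R)\le Ce^{-cR}$.
\end{lemma}

\begin{proof}
Split the walk into two halves, $Z_n=XY$. Then $(X|Z_n)=|X|-(X^{-1}|Y)$ and $(Y^{-1}|Z_n^{-1})=|Y|-(X^{-1}|Y)$. If $(Z_n^{-1}|Z_n)\ge R$, hyperbolicity shows that one of the following holds: $(Y^{-1}|X)\ge R-2\delta$, or $(X^{-1}|Y)\ge R$, or $\min\{|X|,|Y|\}\le2R$. Bound the first two events by \eqref{eq.shadow} and the third by \eqref{eq.kesten}.
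\end{proof}

The following martingale argument is familiar for quasimorphisms; compare \cite{BjH}.

\begin{lemma}\label{lem.conc}
Let $D(q)\le1$. The limit $\overline q=\lim_n\EE q(Z_n)/n$ exists, and for $t\ge0$
\begin{equation}\label{eq.azuma}
\PP(|q(Z_n)-\EE q(Z_n)|\ge t)\le2e^{-ct^2/n}.
\end{equation}
Furthermore, for $1\le t\le cn$,
\begin{equation}\label{eq.conc}
\PP\big(|\wq[Z_n]-n\overline q|\ge C\sqrt{nt}\big)\le Ce^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_i$ be the conditional expectation of $q(Z_n)$ given the first $i$ steps. By \eqref{eq.add} and \eqref{eq.shadow},
\begin{equation}\label{eq.mart}
|M_i-q(Z_i)-\EE q(Z_{n-i})|\le C.
\end{equation}
Taking expectations shows that $\EE q(Z_n)$ is additive in $n$ up to a bounded error. So $\overline q$ exists and $|\EE q(Z_n)-n\overline q|\le C$. One step changes $q$ by at most $1$, so \eqref{eq.mart} also shows that $M_i$ has bounded increments. Azuma's inequality gives \eqref{eq.azuma}. Combining this with \eqref{eq.close} and Lemma \ref{lem.closing} gives \eqref{eq.conc}.
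\end{proof}

\section{Proof of the main theorem}\label{sec.main}

\subsection{A duality for the scissors distance}
Let $V$ be the real vector space with basis $\conj(\G)$. We regard multicurves as elements of $V$ and extend each $\wq$ linearly to $V$. Set
\[
\mathcal K=\{\wq:D(q)\le1\}\subset\R^{\conj(\G)}.
\]
This set is convex and symmetric. It is also compact for pointwise convergence, because the unit ball of $\Qc$ is, and $q\mapsto\wq[x]$ is continuous on that ball by \eqref{eq.power}. Hence
\[
p(v)=\max_{D(q)\le1}\wq(v)
\]
defines a seminorm on $V$.

\begin{proposition}\label{prop.duality}
For all multicurves $A,B$ the limit $\sci(A,B)$ exists and equals $p(A-B)$.
\end{proposition}

\begin{proof}
If $D(q)\le1$ then $q(A^n)-q(B^n)\le\mv(A^n,B^n)$. So the lower limit is at least $p(A-B)$.

For the other bound, view piles as elements of the vector space $\R[\G]$. Call the difference between the input and the output of a move a \emph{move vector}. Move vectors span $\R[\G]$. Let $\|v\|$ be the infimum of $\sum|a_i|$ over all ways of writing $v=\sum a_ir_i$ with move vectors $r_i$. The linear functionals bounded by $\|\cdot\|$ are exactly the functions with $D(q)\le1$. Fix $k$ and put $v=A^k-B^k$. The Hahn--Banach Theorem and \eqref{eq.power} give
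\[
\|v\|\le kp(A-B)+C_{A,B}.
\]

The vectors $v$ and $r_i$ are integral, so the infimum can be taken over rational $a_i$. Thus for some $j_0\ge1$ the vector $j_0v$ is a sum of $N\le j_0(\|v\|+1)$ move vectors. Let $I$ and $O$ be the unions of the inputs and of the outputs of these $N$ moves. Then $\mv(I,O)\le N$ and $j_0A^k+O=j_0B^k+I$. Therefore
\[
\mv(j_0A^k+O,\ j_0B^k+O)\le N.
\]
The pile $O$ can be created once, reused as often as we like, and then deleted. It follows that
\[
\mv(jA^k,jB^k)\le j(\|v\|+1)+C_{A,B,k}\quad\text{for all }j\ge 1.
\]
Take $j=\lfloor n/k\rfloor$ and use Lemma \ref{lem.moves}(4). We obtain
\[
\limsup_{n\to\infty}\frac1n\mv(A^n,B^n)\le p(A-B)+\frac{C_{A,B}}{k}.
\]
Now let $k\to\infty$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Approximate real coefficients by rational ones and clear denominators. By Proposition \ref{prop.duality}, this shows that condition (2) is equivalent to
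\begin{equation}\label{eq.dense}
\text{the span of $E$ is dense in $(V,p)$.}
\end{equation}
Every $\wq$ is continuous for $p$. So \eqref{eq.dense} implies rigidity, by Corollary \ref{cor.linear}.

If \eqref{eq.dense} fails then there is a non-zero linear functional $\psi$ on $V$ that vanishes on $E$ and satisfies $|\psi|\le p$. We claim that $\psi\in\mathcal K$. If not, $\psi$ is separated from the compact convex set $\mathcal K$ by a continuous functional on $\R^{\conj(\G)}$, that is, by an element $v\in V$. This would give $\psi(v)>p(v)$. Hence $\psi=\wq$ for some $q\in\Qc$, and $E$ is not rigid.
\end{proof}

\section{Random sets}\label{sec.random}

\subsection{Rigidity above the threshold}
Let $C_0$ be a large constant, to be fixed in the next proof. For $u\in\G$ a square, put
\[
\Qc_u=\{q:D(q)\le1,\ |q(u)|\ge C_0\}.
\]
If $D(q)\le1$ and $\wq[x]\ne0$ then $q\in\Qc_u$ for $u=x^{2m}$ with $m$ large. It is therefore enough to treat each of the countably many sets $\Qc_u$ separately.

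\begin{lemma}\label{lem.spread}
There is $c_u>0$ such that, for all large $n$ and all $q\in\Qc_u$, the variable $Y=q(Z_n)-\EE q(Z_n)$ satisfies $\PP(Y\ge c_u\sqrt n)\ge c_u$.
\end{lemma}

\begin{proof}
Write $u$ as a word of even length $r$, and consider the martingale $M_i$ at times divisible by $r$. Given $Z_{ir}=a$, each of the outcomes $Z_{(i+1)r}=au$ and $Z_{(i+1)r}=a$ has probability at least $|S|^{-r}$. By \eqref{eq.mart} and \eqref{eq.add}, the corresponding values of $M_{(i+1)r}$ differ by at least
\[
|q(u)|-C(1+(a^{-1}|u)).
\]
By \eqref{eq.shadow} we can fix $C_0$, independently of $u$, so that this is at least $1$ with probability at least $1/2$. Summing the variances of the increments gives
\[
\EE Y^2\ge\tfrac14|S|^{-r}\lfloor n/r\rfloor.
\]
Also $\EE Y^2\le Cn$ and $\EE Y^4\le Cn^2$ by \eqref{eq.azuma}. As $\EE Y=0$, H\"older's inequality gives
\[
2\,\EE\max\{Y,0\}=\EE|Y|\ge(\EE Y^2)^{3/2}(\EE Y^4)^{-1/2}.
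\]
The Paley--Zygmund inequality for $\max\{Y,0\}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem.moderate}
Put $N=\exp(L^\alpha)$. There is $\kappa>0$, depending on $u$ and $\alpha$, such that for all large $L$ and all $q\in\Qc_u$
\[
\PP\big(|\wq[Z_L]|\ge\kappa L^{(1+\alpha)/2}\big)\ge N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $k=\lfloor\epsilon L^\alpha\rfloor$ and $n=\lfloor L/k\rfloor$, where $\epsilon>0$ is small. Replacing $q$ by $-q$, we may assume that $\EE q(Z_n)\ge0$. Split the walk into $k$ blocks $X_1,\ldots,X_k$ of $n$ steps, followed by fewer than $k$ further steps. By Lemma \ref{lem.spread} and \eqref{eq.shadow} there is $R_u$ such that, conditionally on the earlier blocks, the event
\[
q(X_i)\ge c_u\sqrt n\quad\text{and}\quad((X_1\cdots X_{i-1})^{-1}|X_i)\le R_u
\]
has probability at least $c_u/2$. So all $k$ of these events hold with probability at least $(c_u/2)^k$.

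Since $k=o(L)$, Lemma \ref{lem.closing} gives $R_u'$ such that $(Z_L^{-1}|Z_L)\le R_u'k$ outside an event of probability $\frac12(c_u/2)^k$. By \eqref{eq.add} and \eqref{eq.close}, we conclude that
\[
\wq[Z_L]\ge c_uk\sqrt n-C_uk
\]
with probability at least $\frac12(c_u/2)^k$. For small $\epsilon$ this probability exceeds $N^{-1/2}$. As $n\to\infty$, the right hand side is comparable to $\sqrt{kL}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.random}(1)]
Fix $u$, and put $b=\lfloor\epsilon' L^\alpha\rfloor$ with $\epsilon'>0$ so small that $|S|^{b+1}\le N^{1/4}$ for large $L$. On the ball of radius $b$ every $q\in\Qc_u$ takes values in $[-b-1,b+1]$. So there is a set $\mathcal N_L\subset\Qc_u$, with at most $(2b+3)^{N^{1/4}}$ elements, such that every $q\in\Qc_u$ is within $1$ of some $q'\in\mathcal N_L$ on this ball. Cutting a geodesic for $x^n$ into pieces of length at most $b$ shows that
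\begin{equation}\label{eq.net}
|\wq[x]-\widehat{q'}[x]|\le3|x|/b\quad\text{for all }x\in\G.
\end{equation}

Consider the event that some $q'\in\mathcal N_L$ has $|\widehat{q'}[g]|<\kappa L^{(1+\alpha)/2}$ for every sample $g$ of $Z_L$. By Lemma \ref{lem.moderate} its probability is at most
\[
(2b+3)^{N^{1/4}}\exp(-N^{1/2}),
\]
which is summable in $L$. By the Borel--Cantelli Lemma and \eqref{eq.net}, the following holds almost surely. For all large $L$ and all $q\in\Qc_u$, some sample $g$ of $Z_L$ satisfies
\[
|\wq[g]|\ge\kappa L^{(1+\alpha)/2}-3L/b.
\]
Now $L/b$ is comparable to $L^{1-\alpha}$, and $1-\alpha<(1+\alpha)/2$ because $\alpha>1/3$. Intersect these events over all $u$, and apply the result to a multiple of $d(o,\cdot)-d_\ast(o,\cdot)$.
\end{proof}

\subsection{Shortcuts}
Fix $T\ge1$ and $2T\le b_0\le b$. Let $W$ be a finite family of group elements with $b_0\le|w|\le b$, and give each $w\in W$ a \emph{saving} $\tau_w\in[0,T]$. For all $x\in\G$ and $w\in W$, add to the Cayley graph an edge from $x$ to $xw$ of length $|w|-\tau_w$. We call these edges \emph{shortcuts}. Let $d_\tau$ be the resulting metric on $\G$ and put
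\[
q_\tau(x)=|x|-d_\tau(o,x).
\]
The important point below is that $K$ does not depend on the number of shortcuts or on their lengths.

\begin{lemma}\label{lem.shortcuts}
There is $K$, depending only on $\G$, $S$ and $T$, such that:
\begin{enumerate}
\item $D(q_\tau)\le K$ and $0\le q_\tau(x)\le2T|x|/b_0$;
\item $\wq_\tau[x]$ is continuous in $\tau$; and,
\item each class $[x]$ has a set $P_b[x]\subset\G$ of at most $Kb|x|$ elements, independent of $W$ and $\tau$, such that $\wq_\tau[x]$ is unchanged when all $w\notin P_b[x]$ are removed from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortcut has length at least $|w|/2$. So a $d_\tau$-geodesic from $o$ to $x$ uses at most $2|x|/b_0$ shortcuts. This gives the bound on $q_\tau(x)$, and also (2).

Expand the shortcuts in such a geodesic into geodesic words, to get a path $\sigma$ in the Cayley graph. Suppose that a subpath of $\sigma$ of length $l$ joins $y$ to $z$. Replace it by a word geodesic. The shortcuts inside the subpath saved at most $l/2$, and we lose at most two further shortcuts at its ends. By minimality $l\le2|y^{-1}z|+4T$. Hence $\sigma$ is a uniform quasi-geodesic, and it lies within Hausdorff distance $K_0=K_0(T)$ of any word geodesic with the same endpoints.

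If $|yz|=|y|+|z|$ then the path $\sigma$ for $yz$ passes within $K_0$ of $y$. Splitting it there loses at most one shortcut, so
\[
0\le d_\tau(o,y)+d_\tau(o,z)-d_\tau(o,yz)\le T+2K_0.
\]
The other moves change $q_\tau$ by at most $2$. This proves (1).

If $x$ has finite order then $\wq_\tau[x]=0$ and we take $P_b[x]=\emptyset$. Otherwise let $y$ be a shortest element of $[x]$, and let $\sigma_y$ be the bi-infinite path that repeats a geodesic word for $y$. The paths $\sigma_y$ are quasi-geodesics with uniform constants. Indeed they are $|y|$-local geodesics, which deals with all but finitely many $y$, and infinite cyclic subgroups are undistorted. So every $d_\tau$-geodesic from $o$ to $y^n$ stays within some $K_1=K_1(T)$ of $\sigma_y$. Let $P_b[x]$ consist of the elements $z^{-1}z'$ of length at most $b$ with $z,z'$ within $K_1$ of $\sigma_y$. Modulo $\langle y\rangle$ there are $O(|y|)$ choices for $z$, and then $O(b)$ choices for $z'$. The geodesics from $o$ to $y^n$ use only shortcuts in $P_b[x]$, which proves (3).
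\end{proof}

\subsection{Non-rigidity below the threshold}
Suppose that $\alpha<1/3$. We say that a sample of $Z_L$ belongs to \emph{stage} $j$ if $2^j\le L<2^{j+1}$. Fix a large $j_0$ and add one extra independent sample $g_\ast$ of $Z_{2^{j_0}}$ to stage $j_0$. This sample is not used in defining $E_\alpha$. When discussing stage $j$ we write $\Lambda=2^j$. For large $j$ the number of samples in stages up to $j$ is at most $N_j=\exp(3\Lambda^\alpha)$.

\begin{proposition}\label{prop.interpolate}
There is $C_\alpha$ such that, for all large $j$, the following holds with probability at least $1-2\exp(-\Lambda^\alpha)$. Given any numbers $a_g\in[-a,a]$, indexed by the samples $g$ of stage $j$, there is $q\in\Qc$ such that:
\begin{enumerate}
\item $\wq[g]=a_g$ for the samples of stage $j$, and $\wq[g]=0$ for all earlier samples;
\item $\overline q=0$; and,
\item $D(q)\le C_\alpha a\Lambda^{\alpha-1}$.
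\end{enumerate}
\end{proposition}

\begin{proof}
Put $b=\lceil B\Lambda^\alpha\rceil$, where $B$ is a large constant. Split each sample $g$ of $Z_L$ in stage $j$ into $m=\lfloor L/b\rfloor$ \emph{blocks} $X_1,\ldots,X_m$ of $b$ steps and a remainder $X_{m+1}$. With $G_i=((X_1\cdots X_{i-1})^{-1}|X_i)$ we have
\begin{equation}\label{eq.loss}
\sum_i|X_i|-|g|=2\sum_iG_i.
\end{equation}
By \eqref{eq.shadow}, each $G_i$ has a uniformly bounded exponential moment conditionally on the earlier blocks. In particular $2\EE G_i\le C_1$ for a constant $C_1$, and $\PP(\sum_iG_i\ge Cm)\le e^{-m}$. By Lemma \ref{lem.closing} and \eqref{eq.close}, we also have $|g|-\ell_S[g]\le Cm$ outside an event of probability $Ce^{-cm}$. Since $m$ is comparable to $\Lambda^{1-\alpha}$ and $1-\alpha>\alpha$, we can take a union bound. So there is $T_0$, depending only on $\G$ and $S$, such that with probability at least $1-\exp(-\Lambda^\alpha)$ every sample of stage $j$ satisfies
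\begin{equation}\label{eq.good1}
\sum_{i=1}^{m+1}|X_i|\le\ell_S[g]+T_0m.
\end{equation}

Put $T=\max\{T_0+1,2C_1+2\}$, and let $K$ and $P_b$ be as in Lemma \ref{lem.shortcuts}. By \eqref{eq.kesten} there is $\eta>0$ with $\PP(|Z_b|<\eta b)\le\rho^{b/2}$ for large $b$. Set $b_0=\eta b$. For any fixed collection of at most $N_j$ elements $g'$ of length at most $2\Lambda$, \eqref{eq.kesten} gives
\begin{equation}\label{eq.private}
\PP\Big(|Z_b|<b_0\ \text{ or }\ Z_b\in\bigcup_{g'}P_b[g']\Big)\le\rho^{b/2}+2KN_jb\Lambda\rho^b.
\end{equation}
There are at most $2\Lambda N_j$ blocks, and different samples are independent. So if $B$ is large then, with probability at least $1-\exp(-\Lambda^\alpha)$,
\begin{equation}\label{eq.good2}
\begin{gathered}
\text{each block of each sample $g$ of stage $j$ has length at least $b_0$, and lies}\\
\text{in no $P_b[g']$ with $g'$ another sample of stage at most $j$.}
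\end{gathered}
\end{equation}
We now assume \eqref{eq.good1} and \eqref{eq.good2}.

Let $W$ be the family of all blocks of stage $j$, and give the blocks of $g$ a common saving $\tau_g$. By \eqref{eq.good2}, $\wq_\tau$ vanishes on the earlier samples, and $\wq_\tau[g]$ depends only on $\tau_g$. It is $0$ when $\tau_g=0$. When $\tau_g=T$, \eqref{eq.good1} gives
\[
\ell_{d_\tau}[g]\le d_\tau(o,g)\le\sum_i|X_i|-Tm\le\ell_S[g]-m,
\]
and so $\wq_\tau[g]\ge m\ge m_0$, where $m_0=\lfloor\Lambda/b\rfloor$. By continuity, we can prescribe the values $\wq_\tau[g]$ arbitrarily in $[0,m_0]$. Choose $\tau^\pm$ with
\[
\wq_{\tau^\pm}[g]=\frac{m_0}{a}\max\{\pm a_g,0\}\quad\text{for all $g$ of stage $j$}.
\]
Lemma \ref{lem.shortcuts}(1) gives $0\le\overline q_{\tau^\pm}\le2T/(\eta b)$.

It remains to correct the mean. Let $W_\ast$ consist of all $w$ with $b_0\le|w|\le b$ that lie in no $P_b[g']$ with $g'$ of stage at most $j$. Give each of them the saving $T$, and call the resulting function $q_\ast$. Then $\wq_\ast$ vanishes on all samples of stage at most $j$. By \eqref{eq.private}, a block of a new independent walk lies in $W_\ast$ with probability at least $1/2$. Using \eqref{eq.loss} for $n$ such blocks, we obtain
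\[
\EE q_\ast(Z_{nb})\ge n(T/2-C_1)\ge n.
\]
Thus $\overline q_\ast\ge1/b$. So there is $\theta$ with $|\theta|\le2T/\eta$ such that
\[
q=\frac a{m_0}\big(q_{\tau^+}-q_{\tau^-}-\theta q_\ast\big)
\]
has $\overline q=0$. This function satisfies (1), and its defect is at most $(2+2T/\eta)Ka/m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.random}(2)]
We construct functions $q_j$, for $j\ge j_0$, such that $\overline q_j=0$, $\wq_j[g_\ast]=1$, and $\wq_j$ vanishes on all other samples of stage at most $j$. Each $q_j$ will depend only on the samples up to stage $j$. Proposition \ref{prop.interpolate} provides $q_{j_0}$.

Suppose that $q_{j-1}$ has been constructed. It is independent of the samples of stage $j$. Apply \eqref{eq.conc} with $t=4\Lambda^\alpha$ to each of them. Outside an event of probability $C\exp(-\Lambda^\alpha)$, they all satisfy
\[
|\wq_{j-1}[g]|\le CD(q_{j-1})\Lambda^{(1+\alpha)/2}.
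\]
Use Proposition \ref{prop.interpolate} with $a_g=-\wq_{j-1}[g]$, and add the resulting function to $q_{j-1}$. This defines $q_j$, and
\[
D(q_j-q_{j-1})\le CC_\alpha\,2^{j(3\alpha-1)/2}\,D(q_{j-1}).
\]
Since $\alpha<1/3$, the factors $2^{j(3\alpha-1)/2}$ are summable. Hence $D(q_j)$ is bounded and $q_j$ converges in $\Qc$. The limit $q$ has $\wq=0$ on $E_\alpha$ and $\wq[g_\ast]=1$. By Corollary \ref{cor.linear}, $E_\alpha$ is not rigid.

The construction fails with probability at most $C\sum_{j\ge j_0}\exp(-2^{j\alpha})$. This tends to $0$ as $j_0\to\infty$.
\end{proof}

\section{Minimal rigid sets for manifolds}\label{sec.minimal}

Let $(M,\g)$ be closed and negatively curved, with $\G=\pi_1(M)$. A negatively curved metric $\h$ on $M$ gives an orbit metric $d_\h\in\Dc_\G$ whose length spectrum is $\ell_\h$. By the Morse Lemma, the defect of $d_\h(o,\cdot)$ is uniformly bounded when $\h$ is $C^0$-close to $\g$. We write $\Delta_\h=\ell_\h-\ell_\g$, and extend it linearly to $V$.

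\subsection{Concatenations and perturbations}

\begin{lemma}\label{lem.concat}
Given non-trivial $y_1,\ldots,y_r\in\G$, there are $h_1,\ldots,h_r\in\G$ and $C'>0$ such that, for all large $n_1,\ldots,n_r$,
\[
p\Big([y_1^{n_1}h_1\cdots y_r^{n_r}h_r]-\sum_in_i[y_i]\Big)\le C'.
\]
\end{lemma}

\begin{proof}
Take indices modulo $r$. Choose $h_i$ so that it does not send the attracting fixed point of $y_{i+1}$ to the repelling fixed point of $y_i$. Then Lemma \ref{lem.chain} applies to the periodic sequence $y_i^{n_i}h_i$, with a constant that is independent of the exponents once they are large. Now use \eqref{eq.add} and \eqref{eq.power}.
\end{proof}

We need a supply of closed geodesics whose lengths can be changed independently. Apply the Anosov Closing Lemma to a homoclinic orbit of the geodesic flow. This gives geometrically distinct primitive closed geodesics $c_1,c_2,\ldots$ that accumulate only on the homoclinic geodesic and on the closed geodesic to which it is asymptotic. We omit the latter from the list. For each $i$, the union of these two geodesics with all $c_j$, $j\ne i$, is compact and meets $c_i$ in a countable set. So there is an open ball $U_i$ that meets $c_i$ and whose closure meets no other $c_j$.

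\begin{lemma}\label{lem.bump}
Let $I$ be a finite set of indices, and let $\h$ be a negatively curved metric that equals $\g$ near $c_i$ for $i\in I$. Let $F$ be a finite set of conjugacy classes that contains no positive or negative power of these $c_i$. Then there is a continuous family $\h_t$, $t\in[-1,1]^I$, as close to $\h$ as we like in the $C^\infty$ topology, such that:
\begin{enumerate}
\item $\h_t=\h$ outside $\bigcup_{i\in I}U_i$, and $\ell_{\h_t}=\ell_\h$ on $F$;
\item $\Delta_{\h_t}(c_i)$ is positive when $t_i>0$ and negative when $t_i<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\h$-geodesics in the classes of $F$ meet $c_i$ in finitely many points. So there is a smooth $\varphi_i\ge0$, supported in $U_i$ and away from those geodesics, that is positive somewhere on $c_i$. Put $\h_t=\exp(\epsilon\sum t_i\varphi_i)\h$ with $\epsilon$ small. The geodesics for $F$ remain geodesics, and closed geodesics are unique in their classes. This gives (1).

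The $\h_t$-geodesic in the class of $c_i$ is close to $c_i$. It therefore misses $U_j$ for $j\in I\setminus\{i\}$, and its length depends only on $t_i$. Since $c_i$ is the unique $\h$-shortest curve in its class, (2) follows.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm.minimal}]
List the non-trivial conjugacy classes as $a_1,a_2,\ldots$, with each class appearing infinitely often. We construct finite sets $\emptyset=E_0\subset E_1\subset\cdots$ with $\#E_k=2k$, such that $a_k$ is within $p$-distance $1/k$ of the span of $E_k$. At each step every $\gamma\in E_k$ will have a \emph{witness}. This is a metric $\g_\gamma$ close to $\g$ for which $\Delta_\gamma:=\Delta_{\g_\gamma}$ equals $1$ at $\gamma$ and $0$ on the rest of $E_k$. All witnesses will equal $\g$ outside finitely many of the balls $U_i$. We call $c_i$ \emph{fresh} if $U_i$ has not yet been used and no power of $c_i^{\pm1}$ is among the finitely many classes under consideration.

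Suppose that $E_{k-1}$ has been constructed. For each $\gamma\in E_{k-1}$ choose two fresh geodesics $c_\gamma^+$ and $c_\gamma^-$, all of these being distinct. Use Lemma \ref{lem.bump} to perturb $\g_\gamma$ so that $\pm\Delta_\gamma(c_\gamma^\pm)>0$, without changing its lengths on $E_{k-1}$. Note that $\Delta_{\gamma'}(c_\gamma^\pm)=0$ for $\gamma'\ne\gamma$. The vector
\[
v=a_k-\sum_{\gamma\in E_{k-1}}\Delta_\gamma(a_k)\,\gamma\in V
\]
is annihilated by every $\Delta_\gamma$. Write $v=v_1-v_2$, where $v_1$ and $v_2$ have non-negative coefficients. Adding the same non-negative combination of the $c_\gamma^\pm$ to both, we arrange that
\[
\Delta_\gamma(v_1)=\Delta_\gamma(v_2)=0\quad\text{for all }\gamma\in E_{k-1}.
\]

Let $F$ be the union of $E_{k-1}$ and the supports of $v_1$ and $v_2$. Choose two more fresh geodesics $e_1,e_2$. For large $n$, Lemma \ref{lem.concat} gives conjugacy classes $x_1,x_2$ with
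\begin{equation}\label{eq.newcurves}
p(x_i-n^2v_i-ne_i)\le C'\quad\text{for }i=1,2,
\end{equation}
where $C'$ is independent of $n$. Then $p(v-n^{-2}(x_1-x_2))=O(1/n)$. So $a_k$ is within $1/k$ of the span of $E_k=E_{k-1}\cup\{x_1,x_2\}$ when $n$ is large.

Next we update the witnesses. Let $\h$ be $\g$ or one of the current witnesses. Apply Lemma \ref{lem.bump} to $\h$, $F$ and the geodesics $e_1,e_2$. The resulting family does not depend on $n$, and $\Delta_{\h_t}(v_i)=0$. So \eqref{eq.newcurves} gives
\[
\Delta_{\h_t}(x_i)=n\Delta_{\h_t}(e_i)+O(1),
\]
uniformly in $t$ and $n$. For large $n$ this is greater than $1$ on the side $t_i=1$ of the square, and less than $-1$ on the side $t_i=-1$. By the Poincar\'e--Miranda Theorem, the map $t\mapsto(\Delta_{\h_t}(x_1),\Delta_{\h_t}(x_2))$ takes every value in $[-1,1]^2$. For an old witness we choose the value $(0,0)$. For $\h=\g$, the values $(1,0)$ and $(0,1)$ give witnesses for $x_1$ and $x_2$. In particular these two classes are distinct and do not belong to $E_{k-1}$. Finally, $\ell_\g(x_i)\to\infty$ as $n\to\infty$. So we can also require that $f(T)\ge2k$ whenever $T\ge\min_i\ell_\g(x_i)$. This completes the induction.

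Put $E=\bigcup_kE_k$. Its span is dense in $(V,p)$, so $E$ is rigid by \eqref{eq.dense}. The last requirement above gives the counting bound. We make the perturbations at step $k$ smaller than $2^{-k}\epsilon$ in the $C^{k+2}$ norm, for a small fixed $\epsilon>0$. Then the witnesses of each $\gamma$ converge to a smooth negatively curved metric $\g_\gamma$. Lengths depend continuously on the metric, so $\g_\gamma$ satisfies (3).
\end{proof}

\section{Generalisations}

Cantrell and Reyes \cite{CR2} enlarged $\Dc_\G$ to a space $\overline{\Dc}_\G$ of left invariant pseudometrics. Its members have Gromov products that are bounded above by an affine function of the Gromov product of a word metric. They include many non-proper examples, such as those from coned-off Cayley graphs and from small actions of free and surface groups on $\R$-trees (see \cite[Section 4]{Can1}). This upper bound is all that we used to prove the first statement of Proposition \ref{prop.metrics}. So $\ell_d=\wq$ for some $q\in\Qc$ whenever $d\in\overline{\Dc}_\G$. As $\Dc_\G\subset\overline{\Dc}_\G$, we obtain the following.

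\begin{corollary}
A set of conjugacy classes determines the marked length spectra of $\overline{\Dc}_\G$ if and only if it determines those of $\Dc_\G$. Theorems \ref{thm.main} and \ref{thm.random} hold with $\overline{\Dc}_\G$ in place of $\Dc_\G$.
\end{corollary}

\end{document}
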